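\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\st}{{\rm st}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\area}{{\rm area}}

\begin{document}

\title[Degrees and Liouville Embeddings]{Degrees and Liouville Embeddings of Hypersurface Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganatra and Siegel conjectured a combinatorial criterion for the existence of a Liouville embedding between two complements of hypersurfaces in $\CP^n$. For $n\geq 3$ we prove their conjecture when the source has at most one nonlinear component. We also prove it when the source has a hyperplane component and the target either has at most one nonlinear component or consists of hyperplanes and quadrics. These results come from two monotonicity theorems, one for the list of nonlinear degrees and one for their sum. The general case of the conjecture remains open.
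\end{abstract}

\maketitle

\section{Introduction}

A Liouville embedding induces a unital map on symplectic cohomology, but this says little when the symplectic cohomology of both domains is nonzero. Ganatra and Siegel \cite{GS} obtained finer obstructions from rational curves with a tangency constraint at a point, of the kind used by Cieliebak and Mohnke \cite{CM}. Their main examples are complements of hypersurfaces. For complements of hyperplanes, closely related results were found independently by Moreno and Zhou \cite{MZ}.

Let $d=(d_1,\dots,d_k)$ be a tuple of positive integers, with sum $|d|$. Denote by $X_d$ the Weinstein domain obtained by removing from $\CP^n$ a neighbourhood of $k$ smooth hypersurfaces in general position, of degrees $d_1,\dots,d_k$. Write $d\preceq d'$ if, up to order, $d'$ can be reached from $d$ by repeatedly duplicating an entry or replacing two entries by their sum.

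\begin{thm}[\cite{GS}]\label{gs}
If $d\preceq d'$, then $X_d$ Liouville embeds in $X_{d'}$. The converse holds provided that $|d|,|d'|\geq n+1$ and
\begin{equation}\label{bound}
|d'|<2|d|-n-1.
\end{equation}
\end{thm}

For a given source, \eqref{bound} allows only finitely many targets, and it allows none in the log Calabi--Yau case $|d|=n+1$. Ganatra and Siegel conjecture that \eqref{bound} can be dropped \cite[\S 1.2.1]{GS}. They verify this when the source divisor is irreducible and when the target divisor consists of hyperplanes. We prove the conjecture for the following families.

\begin{thm}\label{main}
Let $n\geq 3$ and $|d|,|d'|\geq n+1$. Assume one of the following:
\begin{enumerate}
\item at most one entry of $d$ is greater than $1$;
\item some entry of $d$ equals $1$, and at most one entry of $d'$ is greater than $1$;
\item some entry of $d$ equals $1$, and every entry of $d'$ is at most $2$.
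\end{enumerate}
Then $X_d$ Liouville embeds in $X_{d'}$ if and only if $d\preceq d'$.
\end{thm}

In case (1) the target is arbitrary. For instance, the complement of a cubic and any positive number of hyperplanes, of total degree at least $n+1$, does not embed in the complement of quadrics, however many are used.

Theorem \ref{main} is deduced from two general obstructions. Let $d^+$ be the list of those entries of $d$ which are at least $2$, in non-increasing order. When two such lists are compared, the shorter one is padded with zeros.

\begin{thm}\label{lex}
Let $n\geq 5$, and suppose that $d$ has at least two entries. If $X_d$ Liouville embeds in $X_{d'}$, then $d^+\leq d'^+$ in the lexicographic order. In particular $\max d\leq \max d'$.
\end{thm}

There is no assumption on $|d|$ or $|d'|$ here, so Theorem \ref{lex} also applies in the log Fano range, which Theorem \ref{gs} does not reach.

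\begin{thm}\label{sum}
Let $n\geq 3$ and $|d|,|d'|\geq n+1$, and suppose that some entry of $d$ equals $1$. If $X_d$ Liouville embeds in $X_{d'}$, then $|d^+|\leq |d'^+|$.
\end{thm}

\begin{rmk}
In $\CP^4$, neither of $X_{(3,1,1)}$ and $X_{(2,2,1)}$ embeds in the other, by Theorem \ref{main}. The general combinatorial obstruction of \cite{GS} excludes neither embedding; see Remark \ref{example}.
\end{rmk}

\begin{rmk}
We do not prove the whole conjecture. For example, our methods do not decide whether $X_{(2,2,2,1)}$ embeds in $X_{(3,3,1)}$ when $n=6$. The conjecture predicts that it does not.
\end{rmk}

The new information concerns the map induced by the embedding on first homology. Twisted intersection forms show that the meridian of a component of degree $\delta$ cannot be detected by a single target component of smaller degree. Holomorphic discs show that it must be detected by some component. The first step is modelled on the topological approach to semicontinuity of the spectrum, as in \cite{BN}. The second combines the disc argument of Gromov \cite{Gromov}, the area bound of Sikorav \cite{Sikorav} and the index bound of Polterovich \cite{Pol1}. We apply it to two Lagrangians with different Maslov indices, and for several choices of Liouville form on the target. That the meridian has nonzero image at all is also a consequence of Ziltener's theorem on Lagrangians in $\CP^n$ \cite{Ziltener}.

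We assume $n\geq 3$ from now on. Section 2 fixes notation and states the result of \cite{GS} that we need. In Section 3 we compute twisted cohomology and prove Theorems \ref{lex} and \ref{sum}, taking Proposition \ref{tech} for granted. Theorem \ref{main} is derived in Section 4, and Proposition \ref{tech} is proved in Section 5.

\section{Hypersurface Complements}

Let $f_1,\dots,f_k$ be homogeneous polynomials of degrees $d_1,\dots,d_k$. Suppose that their zero sets $D_i\subset\CP^n$ are smooth and that $D=\bigcup D_i$ has normal crossings. Put $U_d=\CP^n\setminus D$. Then
$$H_1(U_d;\Z)=\Z^k/\Z d,$$
where the basis vector $e_i$ is the class of the meridian of $D_i$. For a nonempty set $I$ of indices, let $d_I$ be the corresponding subtuple. The inclusion $U_d\subset U_{d_I}$ induces on $H_1$ the map which forgets the other coordinates.

Let $S=\{\pi|z|^2=1\}\subset\C^{n+1}$, with Hopf projection $\pr\colon S\to\CP^n$. Let $\lambda_\st=\frac12\sum(x_a\,dy_a-y_a\,dx_a)$, and let $\omega$ be the Fubini--Study form with $\pr^*\omega=d\lambda_\st$. Lines have area $1$.

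\begin{defn}
A \emph{weight} is a tuple $\alpha=(\alpha_1,\dots,\alpha_k)$ of positive real numbers with sum $1$. It determines the function
$$\varphi_\alpha=-\sum_i\frac{\alpha_i}{2\pi d_i}\log\|f_i\|,\qquad \|f_i\|=\frac{|f_i(z)|}{|z|^{d_i}},$$
and the $1$-form $\lambda_\alpha=-d\varphi_\alpha\circ J$ on $U_d$.
\end{defn}

We have $d\lambda_\alpha=\omega$, and the Liouville field of $\lambda_\alpha$ is the gradient of $\varphi_\alpha$. On $\pr^{-1}(U_d)$,
\begin{equation}\label{primitive}
\lambda_\st=\pr^*\lambda_\alpha+\sum_i\frac{\alpha_i}{2\pi d_i}\,d\arg f_i .
\end{equation}

In local coordinates with $D=\{z_1\cdots z_r=0\}$, the function $z_a\partial_{z_a}\varphi_\alpha$ tends to a nonzero constant as $z_a\to0$, for each $a\leq r$. Hence the critical points of $\varphi_\alpha$ lie in a compact subset of $U_d$, locally uniformly in $\alpha$. For large $C$ we set
$$X_d=(\{\varphi_\alpha\leq C\},\lambda_\alpha).$$
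Up to Liouville homotopy, $X_d$ is independent of $C$, $\alpha$ and the $f_i$. The resulting identifications preserve the classes $e_i$. The \emph{skeleton} of $\lambda_\alpha$ is the compact set of points whose forward Liouville trajectory stays in $X_d$.

\begin{lem}\label{weights}
Let $L\subset U_d$ be a closed Lagrangian which is exact for some weight, and let $\alpha$ be any other weight. Then $L$ is Lagrangian isotopic in $(U_d,\omega)$ to a $\lambda_\alpha$-exact Lagrangian lying in any prescribed neighbourhood of the skeleton of $\lambda_\alpha$.
\end{lem}
\begin{proof}
Join the two weights by a segment $\alpha_s$. For large $C$, the domains $(\{\varphi_{\alpha_s}\leq C\},\lambda_{\alpha_s})$ form a Liouville homotopy, and the first of them contains $L$. By \cite[Proposition 11.8]{CE}, their completions are related by a family of exact symplectomorphisms starting at the identity. This moves $L$ through exact Lagrangians in the completions.

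The backward Liouville flow preserves exact Lagrangians. After a long enough time it brings the whole family into the compact domains, and hence into $(U_d,\omega)$. Flowing further brings the last member close to the skeleton.
\end{proof}

A \emph{Liouville embedding} $\iota\colon X_d\to X_{d'}$ is a smooth embedding such that $\iota^*\lambda'-c\lambda$ is exact for some $c>0$. Its existence depends only on the Liouville homotopy classes of the domains. We use primes for all objects attached to the target, and write
$$\Phi=\iota_*\colon\Z^k/\Z d\longrightarrow\Z^{k'}/\Z d'.$$

We need the following part of the combinatorial obstruction in \cite[\S1.2.1]{GS}. It is proved by stretching the neck along $\iota(\partial X_d)$, for a line in $\CP^n$ with a maximal tangency constraint. The vectors $y_a$ record the intersections of the outer components with the target divisor. The homomorphism in the statement in \cite{GS} is the map $\Phi$ induced by the embedding.

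\begin{thm}[\cite{GS}]\label{ends}
Let $|d|,|d'|\geq n+1$, and let $\iota\colon X_d\to X_{d'}$ be a Liouville embedding. Then there are an integer $l\geq|d|$ and nonzero vectors $y_1,\dots,y_l\in\Z_{\geq0}^{k'}$ such that $\sum_a y_a=d'$, and the class of each $y_a$ lies in the image of $\Phi$. In particular $|d|\leq|d'|$.
\end{thm}

\section{Twisted Cohomology and Meridians}

Let $V$ be a manifold of dimension $2n$ and $\chi\colon H_1(V;\Z)\to U(1)$ a character, regarded as a local system of rank one. Let $r(V,\chi)$ be the rank of the natural map
$$H^n_c(V;\chi)\longrightarrow H^n(V;\chi).$$
This is the rank of the twisted intersection form. If $V\subset V'$ is open, the map for $V$ factors as
$$H^n_c(V)\to H^n_c(V')\to H^n(V')\to H^n(V).$$
Hence, for every character $\chi'$ of $V'$,
\begin{equation}\label{monotone}
r(V,\chi'|_V)\leq r(V',\chi').
\end{equation}

Let $b(d)$ be $(-1)^n$ times the Euler characteristic of $U_d$. The first step in the next proof is the standard vanishing theorem for local systems with nontrivial boundary monodromy; see \cite{EV}.

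\begin{lem}\label{rank}
Let $\chi$ be a character of $U_d$ for which $I=\{i:\chi(e_i)\neq1\}$ is nonempty. Then $r(U_d,\chi)=b(d_I)$.
\end{lem}
\begin{proof}
We prove a more general statement. Let $Y$ be smooth and projective of pure dimension $m$. Let $B_i$, $i\in K$, be smooth ample divisors whose union has normal crossings, and let $\emptyset\neq I\subset K$. Put $V_I=Y\setminus\bigcup_{i\in I}B_i$ and $V_K=Y\setminus\bigcup_{i\in K}B_i$. Let $\mathcal L$ be a local system of rank one on $V_I$, with nontrivial monodromy around every component of the boundary of $V_I$. We claim:
\begin{itemize}
\item $H^p(V_K;\mathcal L)$ and $H^p_c(V_K;\mathcal L)$ vanish for $p\neq m$;
\item the map $H^m_c(V_K;\mathcal L)\to H^m(V_K;\mathcal L)$ has rank $\dim H^m(V_I;\mathcal L)$.
\end{itemize}
For $m=0$ there is nothing to prove.

Suppose first that $K=I$. Near any boundary point, $V_I$ is a product of discs and punctured discs, with nontrivial monodromy in at least one factor. Its local cohomology with coefficients in $\mathcal L$ therefore vanishes. Hence $H^*_c(V_I;\mathcal L)\to H^*(V_I;\mathcal L)$ is an isomorphism. Since $V_I$ is affine, the first group vanishes below degree $m$ and the second vanishes above it. The claim follows in this case.

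In general, pick $i\in K\setminus I$. Put $V'=V_{K\setminus\{i\}}$ and $Z=B_i\cap V'$, so that $V_K=V'\setminus Z$. By induction on $|K\setminus I|$, the claim holds for $V'$ and for $Z$. With coefficients in $\mathcal L$ we have exact sequences
\begin{gather*}
H^{p-1}_c(Z)\to H^p_c(V_K)\to H^p_c(V')\to H^p_c(Z),\\
H^{p-2}(Z)\to H^p(V')\to H^p(V_K)\to H^{p-1}(Z).
\end{gather*}
Both cohomologies of $Z$ are concentrated in degree $m-1$, so those of $V_K$ are concentrated in degree $m$. Moreover $H^m_c(V_K)\to H^m_c(V')$ is surjective and $H^m(V')\to H^m(V_K)$ is injective. The rank for $V_K$ thus equals the rank for $V'$, which proves the claim.

The character $\chi$ extends to $U_{d_I}$, so the claim applies. Finally $\dim H^n(U_{d_I};\chi)=b(d_I)$, because the Euler characteristic does not depend on the local system.
\end{proof}

The Euler characteristic of $U_d$ is the top Chern number of the logarithmic tangent bundle. So $b(d)$ is the coefficient of $h^n$ in $(1-h)^{n+1}/\prod_i(1-d_ih)$. The substitution $h=x/(1+x)$ in the corresponding residue gives
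\begin{equation}\label{euler}
b(d)=[x^n]\ \frac{(1+x)^{k-2}}{\prod_{i=1}^k\bigl(1-(d_i-1)x\bigr)}.
\end{equation}

For a single degree $\delta=u+1\geq2$, this reads
\begin{equation}\label{single}
b(\delta)=\frac{u^{n+1}+(-1)^n}{u+1}=(u-1)(u^{n-1}+u^{n-3}+\cdots)+\epsilon_n,
\end{equation}
where $\epsilon_n$ is $1$ for even $n$ and $0$ for odd $n$. Thus $b(\delta)$ is strictly increasing in $\delta\geq2$, and $b(\delta)\leq(\delta-1)^n$.

For $k\geq 2$, every factor in \eqref{euler} has nonnegative coefficients. So for any $i\neq i'$,
\begin{equation}\label{pair}
b(d)\geq b(d_i,d_{i'})=\sum_{a=0}^n(d_i-1)^a(d_{i'}-1)^{n-a}\geq(d_i-1)^n+(d_{i'}-1)^n .
\end{equation}

\begin{defn}
Given a Liouville embedding $X_d\to X_{d'}$, the target component $j$ \emph{detects} the source component $i$ if the image of $\Phi(e_i)$ in $H_1(U_{(d'_j)};\Z)=\Z/d'_j$ is nonzero.
\end{defn}

\begin{prop}\label{top}
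Let $X_d\to X_{d'}$ be a Liouville embedding, and let $d_i\geq2$.
\begin{enumerate}
\item If $j$ detects $i$, then $d_i\leq d'_j$.
\item If $j$ detects $i$ and $d_i=d'_j$, then $j$ detects no other component of degree at least $2$.
\item If $j\neq j'$ and the image of $\Phi(e_i)$ in $\Z^2/\Z(d'_j,d'_{j'})$ has infinite order, then
$$(d_i-1)^n\leq\sum_{a=0}^n(d'_j-1)^a(d'_{j'}-1)^{n-a}.$$
\end{enumerate}
\end{prop}
\begin{proof}
The interior of $X_d$ is diffeomorphic to $U_d$. It is embedded as an open subset of $U_{d'}$, and hence of the complement of any set of target components.

Suppose that $j$ detects $i$. Take a faithful character of $\Z/d'_j$. Its pullback to $X_d$ is nontrivial exactly on the meridians in the set $I$ of components detected by $j$. By \eqref{monotone} and Lemma \ref{rank},
$$b(d_I)\leq b(d'_j).$$
By \eqref{single} and \eqref{pair} we have $b(d_I)\geq b(d_i)$, which gives (1). If $I$ contains a second component of degree at least $2$, then \eqref{pair} gives $b(d_I)>(d_i-1)^n\geq b(d_i)$. This proves (2).

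For (3), fix an irrational number $\theta$ and use the character
$$(v,v')\mapsto\exp\bigl(2\pi\sqrt{-1}\,\theta\,(d'_{j'}v-d'_jv')\bigr)$$
of $\Z^2/\Z(d'_j,d'_{j'})$. It is nontrivial on both meridians. Its pullback $\chi$ takes a value of infinite order on $e_i$. Since $\sum_a d_ae_a=0$, the set $I$ of components with $\chi(e_a)\neq1$ contains $i$ and at least one more index. Hence $(d_i-1)^n\leq b(d_I)\leq b(d'_j,d'_{j'})$.
\end{proof}

So far only the smooth embedding has been used. Exactness enters through the following statement, whose proof occupies Section 5.

\begin{prop}\label{tech}
Let $X_d\to X_{d'}$ be a Liouville embedding. Suppose that $k\geq2$ and $d_i\geq2$. Then:
\begin{enumerate}
\item $\Phi(e_i)\neq0$;
\item if $n\geq5$, some target component detects $i$.
\end{enumerate}
\end{prop}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{lex}}}]
For each $i$ with $d_i\geq2$, use Proposition \ref{tech} to choose a target component $j(i)$ which detects it. Suppose that $d^+>d'^+$. Then there is a $\delta\geq2$ which occurs more often in $d$ than in $d'$, while each $v>\delta$ occurs equally often in both.

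We show by descending induction on $v\geq\delta$ that $j$ maps the source components of degree $v$ injectively to target components of degree $v$. Assume this for all larger degrees. For those degrees the injections are bijections. By Proposition \ref{top}(2), no target component of degree greater than $v$ then detects a source component of degree $v$. By Proposition \ref{top}(1), $j$ therefore takes the source components of degree $v$ to target components of degree $v$. It is injective on them by Proposition \ref{top}(2).

For $v=\delta$ this contradicts the choice of $\delta$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{sum}}}]
If no entry of $d'$ equals $1$, then $|d^+|\leq|d|\leq|d'|=|d'^+|$. So assume that the target has a hyperplane component. Let $m\geq1$ be the number of hyperplanes in the source, and $s'$ the number of entries of $d'^+$.

Let $d_i\geq2$. Apply Proposition \ref{top}(3) to a pair of target hyperplanes. The right hand side is zero, so any vector representing $\Phi(e_i)$ has equal coordinates at these two hyperplanes. After subtracting a multiple of $d'$, all its hyperplane coordinates vanish. Thus $\Phi(e_i)$ lies in the span of the $s'$ nonlinear meridians of the target.

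The group $H_1(X_d;\Z)$ is generated by the nonlinear meridians together with $m-1$ of the hyperplane meridians. Hence the image of $\Phi$ has rank at most $s'+m-1$.

Take $y_1,\dots,y_l$ as in Theorem \ref{ends}, and form the $l\times k'$ matrix with these rows. Its row space contains $d'$, so its rank $\rho$ satisfies
$$\rho\leq s'+m.$$

Every row is nonzero, and column $j$ has at most $d'_j$ nonzero entries. Go through the columns in order, and keep a column if it is nonzero in some row where all the columns kept so far vanish. The set $B$ of columns kept is linearly independent, and their supports cover all rows. Therefore
$$l\leq\sum_{j\in B}d'_j\leq\rho+\sum_{j=1}^{k'}(d'_j-1)=\rho+|d'^+|-s'\leq|d'^+|+m.$$
Since $l\geq|d|=|d^+|+m$, the theorem follows.
\end{proof}

\section{The Ganatra--Siegel Conjecture}

When the source has a hyperplane component, the relation $\preceq$ amounts to a packing condition. We need only one direction.

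\begin{lem}\label{packing}
Suppose that some entry of $d$ equals $1$ and that $|d|\leq|d'|$. Suppose also that the entries of $d^+$ can be assigned to the entries of $d'$ so that those assigned to $d'_j$ have sum at most $d'_j$, for every $j$. Then $d\preceq d'$.
\end{lem}
\begin{proof}
Duplicate an entry $1$ until the total is $|d'|$. Use the entries $1$ to fill up the $j$th group to $d'_j$, and add up the entries in each group.
\end{proof}

Next we extend the inequality for the largest degree to $n=3,4$.

\begin{lem}\label{largest}
Let $|d'|\geq n+1$, and suppose that some entry of $d$ equals $1$. If $X_d$ Liouville embeds in $X_{d'}$, then $\max d\leq\max d'$.
\end{lem}
\begin{proof}
We may assume that $\delta=\max d\geq2$. Since $(\delta,1)\preceq d$, Theorem \ref{gs} allows us to replace $d$ by $(\delta,1)$. Then $H_1(X_d;\Z)$ is generated by $e_1$. For $n\geq5$ we apply Theorem \ref{lex}.

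Let $n\in\{3,4\}$, and suppose that $\max d'<\delta$. By Proposition \ref{top}(1), no target component detects the first source component. So $\Phi(e_1)$ is represented by a vector $(p_jd'_j)_j$ with $p_j\in\Z$.

If $\delta\geq n$, then Theorem \ref{ends} applies. The $j$th coordinate of each $y_a$ is a multiple of $d'_j$, and these coordinates add up to $d'_j$. So the $y_a$ have disjoint supports and are linearly independent. Their classes modulo $d'$ span a group of rank $l-1\geq\delta\geq3$. This is impossible, because the image of $\Phi$ is cyclic.

If $\delta<n$, then either $\delta=2$, or $\delta=3$ and $n=4$. By Proposition \ref{tech}(1) there are indices with $p_j\neq p_{j'}$. Proposition \ref{top}(3) gives $(\delta-1)^n\leq(n+1)(\delta-2)^n$. In the two cases this reads $1\leq0$ and $16\leq5$, both of which are false.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{main}}}]
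If $d\preceq d'$, the embedding exists by Theorem \ref{gs}. Conversely, suppose that an embedding exists. Then $|d|\leq|d'|$ by Theorem \ref{ends}.

If $d=(\delta)$ has a single entry, then $\delta$ divides every entry of $d'$ by \cite[\S1.2.1]{GS}, and so $d\preceq d'$. In all other cases some entry of $d$ equals $1$, and it is enough to verify the last hypothesis of Lemma \ref{packing}.

In case (1), $d^+$ has at most one entry. By Lemma \ref{largest} it fits into the largest entry of $d'$.

In case (2), $d'^+$ has at most one entry. By Theorem \ref{sum}, all the entries of $d^+$ fit into it together. If $d'^+$ is empty, then so is $d^+$.

In case (3), Lemma \ref{largest} shows that every entry of $d^+$ equals $2$. By Theorem \ref{sum}, $d'$ has at least as many entries equal to $2$ as $d$ has.
\end{proof}

\begin{rmk}
For $n\geq5$ the same proof gives more. Let $|d|,|d'|\geq n+1$, and let some entry of $d$ equal $1$. Delete from $d^+$ and $d'^+$ their longest common initial segment. If at most one entry remains in either list, then the conjecture holds for the pair $(d,d')$. Use Theorem \ref{lex} if that list is $d^+$, and Theorem \ref{sum} if it is $d'^+$.
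\end{rmk}

\begin{rmk}\label{example}
The full obstruction in \cite{GS} also asks for nonzero vectors $x_a\in\Z^k_{\geq0}$, each with at most $n$ nonzero coordinates, such that $\Phi(x_a)=y_a$ and $\sum_a x_a=qd$. The integer $q\geq 1$ must satisfy $q(|d|-n-1)\leq l-n-1$.

Take $n=4$, $l=5$ and $q=2$, and let $\Phi$ be given by $e_1\mapsto e'_1$ and $e_2\mapsto e'_2$. For $d=(3,1,1)$ and $d'=(2,2,1)$, all the conditions are met by
$$x_a=e_1,\ e_1,\ e_2,\ e_2,\ (4,0,2).$$
For $d=(2,2,1)$ and $d'=(3,1,1)$, they are met by
$$x_a=e_1,\ e_1,\ e_1,\ e_2,\ (1,3,2).$$
In both cases the $y_a$ are basis vectors. So Theorem \ref{main} is not a formal consequence of that obstruction.
\end{rmk}

\section{Proof of Proposition \ref{tech}}

We first find two exact Lagrangians in the source whose first homology is generated by a meridian.

Let $\gamma$ and $\gamma'$ be loops on Lagrangians $L$ and $L'$ in a symplectic manifold. Let $C$ be a map of a connected oriented surface with boundary $\gamma'-\gamma$. Trivialize the tangent bundle along $C$, and define $\mu(C)$ to be the Maslov index of $\gamma'$ minus that of $\gamma$. This number is unchanged by Lagrangian isotopies of $L$ and $L'$, if their traces are added to $C$. It is also unchanged by Liouville homotopies and Liouville embeddings.

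The local models below are the familiar Lagrangians obtained from the Whitney sphere by surgery \cite{Pol2}.

\begin{lem}\label{lagrangians}
Let $k\geq2$ and $d_i\geq2$. Then $X_d$ contains closed connected exact Lagrangians $L$ and $L'$ with the following properties:
\begin{enumerate}
\item their fundamental groups are infinite cyclic, generated by loops $\gamma$ and $\gamma'$ which both represent $e_i$;
\item there is a surface $C$ in $X_d$ with boundary $\gamma'-\gamma$ and $\mu(C)=n-2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q(w)=w_1^2+\dots+w_n^2$ on $\C^n$. For an embedded loop $\sigma$ in $\C\setminus\{0,1\}$, the set
$$L_\sigma=\{\rho x:\ \rho^2\in\sigma,\ x\in S^{n-1}\subset\R^n\}$$
is a closed Lagrangian in $\C^n\setminus\{Q=1\}$. The map $Q$ fibres it over $\sigma$ with fibre $S^{n-1}$. Since $n\geq3$, its fundamental group is $\Z$.

The tangent space of $L_\sigma$ at $\rho x$ is spanned by $\dot\rho x$ and the vectors $\rho v$ with $v\in x^\perp\subset\R^n$. Up to a positive factor, its squared determinant is
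$$\dot\rho^2\rho^{2n-2}=\tfrac14\dot\sigma^2\sigma^{n-2}.$$
Take first a small circle around $1$, and then the circle of radius $2$ around $0$, both counterclockwise. The generators then have Maslov indices $2$ and $n$. Each generator links $\{Q=1\}$ once, so the two cobound a surface in $\C^n\setminus\{Q=1\}$. That surface has $\mu=n-2$.

We transplant these models to $U_d$. In a standard affine chart, choose the other components to miss the origin. Choose $D_i$ to be defined by $Q(z)-\epsilon$ plus a generic polynomial of degree $d_i$ whose coefficients are of size $o(\epsilon)$. Then $D$ has smooth components and normal crossings.

Substitute $z=\sqrt\epsilon\,w$. As $\epsilon\to0$, on any fixed ball the rescaled equation of $D_i$ converges to $Q-1$, and $\omega/\epsilon$ converges to a multiple of the standard form. For small $\epsilon$, Moser's argument perturbs the two models to Lagrangians in $(U_d,\omega)$ which satisfy (1) and (2). For large $C$ in the definition of $X_d$, the whole configuration lies in $X_d$.

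It remains to make the Lagrangians exact. Since $k\geq2$, the class $e_i$ has infinite order. So there is a closed $1$-form $\theta$ on the completion of $X_d$, pulled back from the boundary on the cylindrical end, with $\int_\gamma\theta=\int_\gamma\lambda$. The symplectic vector field dual to $-\theta$ is complete, and its time one map takes $L$ to an exact Lagrangian. Treat $L'$ in the same way. The backward Liouville flow then returns both Lagrangians, and the surface, to $X_d$.
\end{proof}

In the target we shall let the weight concentrate on one component. We need the skeleton to avoid a fixed ball while this happens.

\begin{lem}\label{hole}
For each $j$ there is a closed ball $B_j\subset\CP^n$ of positive radius which is disjoint from the skeleton of $\lambda'_\alpha$ for every weight $\alpha$ with $\alpha_j\geq\frac12$.
\end{lem}
\begin{proof}
Choose a point $x\in D'_j$ which lies on no other component. Near $x$ we have
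$$\varphi'_\alpha=-\frac{\alpha_j}{2\pi d'_j}\log\|f'_j\|+\psi_\alpha,$$
where $\psi_\alpha$ is bounded in $C^1$ uniformly in $\alpha$. Since $D'_j$ is smooth, there are a neighbourhood $N$ of $x$ and constants $c_1,c_2>0$, independent of $\alpha$, such that on $N\setminus D'_j$
$$|\nabla\varphi'_\alpha|\geq c_1/\|f'_j\|\geq c_2e^{\varphi'_\alpha}.$$
So a gradient trajectory in $N$ which starts at level $t$ has length at most $\int_t^\infty c_2^{-1}e^{-s}\,ds=c_2^{-1}e^{-t}$.

As the starting point tends to $x$, the level $t$ tends to infinity, uniformly in $\alpha$. Hence every forward trajectory starting in a small enough ball $B_j$ around $x$ stays in $N$. Along it $\varphi'_\alpha\to\infty$, so it does not lie in the skeleton.
\end{proof}

The next lemma is Gromov's argument \cite{Gromov}, with the area estimate of \cite{Sikorav} and the index estimate of \cite{Pol1}. We need both estimates for the same discs and for the standard complex structure, so we include the proof.

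\begin{lem}\label{discs}
Let $\Gamma\subset\C^N$ be a closed connected Lagrangian on which $|z_1|\leq R$, and let $\epsilon>0$. Then there are nonconstant holomorphic discs $v_1,\dots,v_m$ with boundary on $\Gamma$, where $m\geq1$, such that
$$\sum_r\area(v_r)\leq\pi R^2+\epsilon,\qquad \sum_r\mu(v_r)\leq N+1 .$$
\end{lem}
\begin{proof}
Let $\Delta$ be the unit disc with coordinate $\zeta$. On $W^{1,p}$ maps $u\colon(\Delta,\partial\Delta)\to(\C^N,\Gamma)$ with $p>2$, the map $u\mapsto\bar\partial u=\partial u/\partial\bar\zeta$ is Fredholm of index $N+\mu(u)$. We have
\begin{equation}\label{identities}
\area(u)=\int_\Delta\bigl(|\partial u|^2-|\bar\partial u|^2\bigr),\qquad
\left|\int_\Delta\bar\partial u_1\right|=\frac12\left|\int_{\partial\Delta}u_1\,d\zeta\right|\leq\pi R .
\end{equation}

Fix a small $\tau>0$. Choose a smooth path of smooth maps $g_s\colon\Delta\to\C^N$, for $0\leq s\leq 2R$, with $g_0=0$ and $|g_s-(s,0,\dots,0)|\leq\tau$. By the Sard--Smale theorem, we may assume that for $s>0$ the path is transverse to $\bar\partial$ in every homotopy class of maps. If $\bar\partial u=g_s$ has a solution, then \eqref{identities} gives $s\leq R+\tau$. For small $\tau$ this implies $s<2R$ and
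\begin{equation}\label{energy}
\int_\Delta|g_s|^2\leq\pi(R+2\tau)^2\leq\pi R^2+\epsilon .
\end{equation}

Let $\mathcal M$ be the space of pairs $(s,u)$ with $\bar\partial u=g_s$ and $u$ homotopic to a constant. At $s=0$ the solutions are the constant maps, which are regular. So $\mathcal M$ is a manifold of dimension $N+1$ with boundary $\Gamma$. Evaluation at $1\in\partial\Delta$ extends the identity of $\Gamma$ to $\mathcal M$. Since $[\Gamma]\neq0$ modulo $2$, the manifold $\mathcal M$ is not compact.

By \eqref{identities} and \eqref{energy}, the energy is bounded on $\mathcal M$. The maps are bounded in $C^0$ by the maximum principle, applied to the difference between $u$ and a bounded solution of the same equation. By Gromov compactness, a divergent sequence in $\mathcal M$ has a subsequence converging to a solution $(s,u)$ together with nonconstant holomorphic discs $v_1,\dots,v_m$, where $m\geq1$. There are no sphere bubbles in $\C^N$.

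The classes of $u$ and the $v_r$ add up to zero. Hence
$$0<\sum_r\area(v_r)=-\area(u)\leq\int_\Delta|g_s|^2\leq\pi R^2+\epsilon .$$
In particular $s>0$. So $(s,u)$ is a point of a manifold of dimension $N+1+\mu(u)$. This dimension is nonnegative, and $\mu(u)=-\sum_r\mu(v_r)$.
\end{proof}

For a closed connected Lagrangian $L\subset U_{d'}$, let $\Gamma_L=\pr^{-1}(L)$. This is a Lagrangian in $\C^{n+1}$ on which none of the $f'_j$ vanishes. Define
$$w=(w_1,\dots,w_{k'})\colon H_1(\Gamma_L;\Z)\longrightarrow\Z^{k'}$$
by the winding numbers of the $f'_j$, and let $\mu\colon H_1(\Gamma_L;\Z)\to\Z$ be the Maslov class. Both are invariant under Lagrangian isotopies of $L$ in $U_{d'}$. The Hopf fibre $h$ satisfies
$$w(h)=d',\qquad \mu(h)=2n+2.$$
Modulo $d'$, the vector $w(\beta)$ is the class of $\pr(\beta)$ in $H_1(U_{d'};\Z)$.

\begin{lem}\label{classes}
Let $L\subset U_{d'}$ be a closed connected Lagrangian which is exact for some weight. For each $j$ there are classes $\beta_1,\dots,\beta_m\in H_1(\Gamma_L;\Z)$, where $m\geq1$, such that
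$$w(\beta_r)\in\Z^{k'}_{\geq0}\setminus\{0\},\qquad w_j(\beta_r)<d'_j,\qquad \sum_r\mu(\beta_r)\leq n+2 .$$
\end{lem}
\begin{proof}
Choose unitary coordinates in which the ball $B_j$ of Lemma \ref{hole} is centred at $[1:0:\dots:0]$. There is an $\eta\in(0,\frac12)$ such that $\pi|z_1|^2\leq1-2\eta$ on $S\setminus\pr^{-1}(B_j)$. Choose a weight $\alpha$ with $\alpha_j>1-\eta$.

By Lemmas \ref{weights} and \ref{hole}, after a Lagrangian isotopy we may assume that $L$ is $\lambda'_\alpha$-exact and disjoint from $B_j$. Lemma \ref{discs}, with $N=n+1$, gives holomorphic discs $v_r$ on $\Gamma_L$ of total area at most $1-\eta$ and total Maslov index at most $n+2$. Let $\beta_r$ be their boundary classes.

The winding numbers $w_a(\beta_r)$ count the zeros of the holomorphic functions $f'_a\circ v_r$, so they are nonnegative. By \eqref{primitive} and the exactness of $L$,
$$0<\area(v_r)=\sum_a\frac{\alpha_a}{d'_a}\,w_a(\beta_r)\leq1-\eta<\alpha_j .$$
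Hence $w(\beta_r)\neq0$ and $w_j(\beta_r)<d'_j$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Proposition \ref{tech}}}]
Suppose that no target component detects $i$. Then $\Phi(e_i)$ is represented by a vector $(p_jd'_j)_j$ with $p_j\in\Z$. After subtracting a multiple of $d'$, we have $\min_jp_j=0$. Put $P=\max_jp_j$. We shall show that $P\geq1$ and $n\leq4$. Since $\Phi(e_i)=0$ would give $P=0$, this proves both statements.

Use $\iota$ to regard the Lagrangians $L$, $L'$ and the surface $C$ of Lemma \ref{lagrangians} as lying in $U_{d'}$. Both Lagrangians are exact there. Let $a\in H_1(\Gamma_L;\Z)$ be the lift of $\gamma$ with $w(a)=(p_jd'_j)_j$. The classes $a$ and $h$ generate $H_1(\Gamma_L;\Z)$.

Apply Lemma \ref{classes} at an index $j$ with $p_j=0$, and write $\beta_r=m_ra+c_rh$. Then $w_j(\beta_r)=c_rd'_j$ lies in $[0,d'_j)$, so $c_r=0$. The vector $w(\beta_r)=m_rw(a)$ is nonnegative and nonzero. Hence $P\geq1$, and every $m_r\geq1$. From $\sum_rm_r\,\mu(a)\leq n+2$ we conclude that
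$$\mu(a)\leq n+2 .$$

Now put $\bar a=Ph-a$. The vector $w(\bar a)=((P-p_j)d'_j)_j$ is nonnegative, and the classes $\bar a$ and $h$ generate $H_1(\Gamma_L;\Z)$. The same argument, at an index with $p_j=P$, gives $\mu(\bar a)\leq n+2$. Since $\mu(a)+\mu(\bar a)=P(2n+2)$, we obtain
\begin{equation}\label{window}
n\leq\mu(a)\leq n+2 .
\end{equation}
Likewise \eqref{window} holds for the lift $a'\in H_1(\Gamma_{L'};\Z)$ of $\gamma'$ with $w(a')=w(a)$.

The Hopf bundle is trivial over $C$, so $C$ lifts to $S$. The lift misses the zeros of all the $f'_j$, so its two boundary loops have the same winding numbers. Up to adding the same multiple of $h$ to both, their classes are $a$ and $a'$.

Along $S$ we have $T\C^{n+1}=\pr^*T\CP^n\oplus\C z$. Under this splitting, the tangent spaces of $\Gamma_L$ and $\Gamma_{L'}$ are those of $L$ and $L'$ plus the line $\R\sqrt{-1}\,z$. That line is constant in the trivialization of $\C z$ by $z$. Therefore
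$$\mu(a')-\mu(a)=\mu(C)=n-2 .$$
By \eqref{window} the left hand side is at most $2$. Hence $n\leq4$.
\end{proof}

\end{document}
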